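\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\dist{\mathrm{dist}}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1.} {\em #2}\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.}}

\begin{document}
\title{On the angles of spherical polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which numbers occur, in a given cyclic order, as the angles of
a spherical $n$-gon, provided that no signed sum of all exterior angles is a
multiple of $2\pi$. They are the sequences which can be brought to the angles
of a spherical triangle by three arithmetic operations. For every $n\geq4$
this is more restrictive than the condition of Mondello and Panov for metrics
on the sphere. As a consequence we show that the difference disappears for
large non-integer angles when $n\geq5$.
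\end{abstract}

\section{Introduction}

A {\em spherical $n$-gon} is a closed oriented disk with $n$ marked boundary
points, the corners, and a metric of curvature $1$ in which the sides are
geodesic and each corner has a neighborhood isometric to a spherical sector.
It need not be embedded in the sphere, so angles and sides can be arbitrarily
large. The problem considered in this paper is {\em to decide, for a given
cyclic sequence $\alpha=(\alpha_1,\ldots,\alpha_n)$ of positive numbers,
whether there is a spherical $n$-gon with these interior angles.}

Our unit for both angles and spherical lengths is $\pi$ radians. Thus the right
angle is $1/2$, and a great circle has length $2$.

The double of a polygon is the Riemann sphere with a metric $\rho(z)|dz|$
symmetric in the real line. The corners become real points $z_j$, at which
$\rho\sim c_j|z-z_j|^{\alpha_j-1}$. Elsewhere $u=\log\rho$ satisfies
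$\Delta u+e^{2u}=0$, and $\rho=2|f'|/(1+|f|^2)$, where $f$ is the multi-valued
{\em developing map}. We have
\begin{equation}\label{ode}
f=y_2/y_1,\qquad 2/\rho=|y_1|^2+|y_2|^2,\qquad y_i''=Vy_i,
\end{equation}
where the Wronskian of $y_1,y_2$ is $1$, and $V=u_z^2-u_{zz}$ is a rational
function whose poles are at the $z_j$ and are at most double. So our problem
asks for the possible exponents of real Fuchsian equations with real
singularities and unitary monodromy.

Without the symmetry requirement, the angles were described by Mondello and
Panov \cite{MP}. Their necessary conditions are the Gauss--Bonnet inequality
$2+\sum(\alpha_j-1)>0$ and the {\em closure condition}
\begin{equation}\label{mp}
\sum_{j=1}^n|\alpha_j-1-m_j|\geq1\quad
\mbox{for all $m\in\Z^n$ with $\sum m_j$ odd}.
\end{equation}
With strict inequalities, these conditions are sufficient for the existence of
a metric on the sphere with some position of the singularities. The case of
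equality was settled in \cite{E2}. See \cite{E3} for a survey.

Much less is known about polygons. Triangles were classified in
\cite{Klein,E1}. Quadrilaterals with an integer angle are treated in
\cite{EGT2,EGT3}, those whose angles are odd multiples of $1/2$ in
\cite{EG,EG2}, and generic quadrilaterals in \cite{G}. For $n\geq5$, the
results known to us concern convex polygons \cite{LT}, or allow at most three
non-integer angles \cite{EGSV,EGT1,ET}.

We call $\alpha$ {\em resonant} if $\sum_{j=1}^n\pm(\alpha_j-1)$ is an even
integer for some choice of signs. Resonant sequences form a locally finite
union of hyperplanes. In this paper we solve the problem for all $n$ and all
non-resonant $\alpha$. For resonant $\alpha$ we obtain a sufficient condition
and a necessary condition, but they do not coincide.

Eremenko and Gabrielov \cite{EG}
follow a family of quadrilaterals with fixed angles until it degenerates, and
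describe the end of the family by a rescaled limit, which is a flat polygon
given by the Schwarz--Christoffel formula. We use similar limits to find the
angles themselves. The angles of a flat polygon satisfy a linear relation, so a
degenerating family gives a system of linear relations organized in a tree.
The main difficulty is to exclude the possibility that polygons with given
angles exist but never degenerate.

The results are stated in Section 2. In Section 3 we construct polygons.
Sections 4--6 prove that no other angles occur. Sections 7 and 8 contain the
case of large angles and some examples.

\section{Contractions. Statement of results}

Let the $j$-th side go from the $j$-th corner to the next one, and let $L_j$ be
its length. Its developing image lies on an oriented great circle, whose left
pole we denote by $N_j\in\R^3$. Then
\begin{equation}\label{poles}
\langle N_{j-1},N_j\rangle=\cos\pi(\alpha_j-1).
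\end{equation}
A polygon is {\em coaxial} if the $N_j$ do not span $\R^3$, that is, if all
these circles have a common point. For a triangle with angles $a,b,c$, the Gram
determinant of the poles is
\begin{align}
G(a,b,c)&=-\bigl(\cos\pi c+\cos\pi(a+b)\bigr)
\bigl(\cos\pi c+\cos\pi(a-b)\bigr)\label{G1}\\
&=-4\prod_{\pm,\pm}\cos\frac{\pi}{2}(a\pm b\pm c).\label{G2}
\end{align}
We use the following classical theorem \cite{Klein,E1}: {\em a non-coaxial
triangle with positive angles $a,b,c$ exists if and only if $G(a,b,c)>0$.}
Notice that $G\leq0$ when one of the arguments is an integer.

A {\em contraction} replaces two or three consecutive terms of a sequence by
one {\em positive} number, according to one of the rules
$$
\begin{array}{lll}
\mathrm{(R1)}&(a,b)\mapsto a+b-1-2k,&\\[2pt]
\mathrm{(R2)}&(a,b)\ \mbox{or}\ (b,a)\mapsto a-b-1-2k,&b\notin\Z,\\[2pt]
\mathrm{(R3)}&(a,b,c)\mapsto a-b+c-2-2k,&a,b,c\notin\Z.
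\end{array}
$$
Here and below $k$ is a non-negative integer. There is one more restriction
when the initial sequence contains integers. These integers, and the terms
obtained from them alone, are called {\em rigid}. In (R1) we require that $k$
be less than each rigid term among $a,b$.

We say that a cyclic sequence {\em contracts to a triangle} if some number of
contractions, possibly zero, turns it into a triple $(a,b,c)$ with
$G(a,b,c)>0$. For a given sequence there are only finitely many contractions
to try.

\stat{Theorem 1}{Let $\alpha$ be a cyclic sequence of $n\geq3$ positive
numbers. If $\alpha$ contracts to a triangle, then there is a non-coaxial
spherical $n$-gon with angles $\alpha$. Conversely, if $\alpha$ is not resonant
and there is a spherical $n$-gon with angles $\alpha$, then $\alpha$ contracts
to a triangle.}

Rules (R1) and (R2) with $k=0$ are used in \cite{MP}, where they may be applied
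to any two angles. For polygons only neighbors can be merged, and (R3) becomes
indispensable, see Example 2.

In two opposite situations the criterion takes a simple form.

\stat{Corollary}{Let $\alpha$ be non-resonant and $\sum|\alpha_j-1|<1$. A
polygon with angles $\alpha$ exists if and only if the corners can be divided
into three groups of consecutive corners so that the absolute values of the
sums $\xi_1,\xi_2,\xi_3$ of $\alpha_j-1$ over these groups satisfy the strict
triangle inequalities.}

Indeed, in this case only (R1) with $k=0$ gives positive numbers, and by
(\ref{G1}) these inequalities are equivalent to $G(1+\xi_1,1+\xi_2,1+\xi_3)>0$.

\stat{Theorem 2}{Let $n\geq5$, and let $\alpha$ be a non-resonant sequence of
non-integers greater than $3$. A polygon with angles $\alpha$ exists if and
only if (\ref{mp}) holds.}

Example 1 shows that this fails for $n=4$ with arbitrarily large angles, and
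that for every $n\geq5$ it fails without a lower bound on the angles.

\section{Construction of polygons}

In this section we prove the first statement of Theorem 1. Let $X(t)$ and
$Y(t)$ be the rotations of $\R^3$ by $\pi t$ radians about the first and the
third axes. Following the frame (point, tangent, left pole) along the boundary
of a polygon, we obtain
\begin{equation}\label{closed}
X(1-\alpha_1)Y(L_1)\cdots X(1-\alpha_n)Y(L_n)=I.
\end{equation}
Solutions of (\ref{closed}) correspond to closed broken lines on the sphere.

\stat{Lemma 1}{Every solution of (\ref{closed}) close to the angles and
lengths of a polygon $Q$ consists of the angles and lengths of a polygon. If
$Q$ is non-coaxial, then the left-hand side of (\ref{closed}) is a submersion
to $SO(3)$ as a function of the lengths. In this case all angles close to those
of $Q$ occur in non-coaxial polygons.}

{\em Proof.} Triangulate $Q$ by small convex geodesic triangles. Move the
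developing images of the boundary vertices to the corresponding points of the
new broken line, and leave the other images in place. The triangles remain
non-degenerate, and we glue them as before. The total angle at each vertex has
the required value modulo $2$ and is close to it, so it is equal to it.

The derivative of the product with respect to $L_j$ is the infinitesimal
rotation about $N_j$. This proves the second statement, and the third follows
by the implicit function theorem.
\medskip

A {\em block} is a sequence of consecutive terms. We say that a block $B$
{\em can replace} a number $s$ if, whenever there is a non-coaxial polygon with
angles $(B',s)$, there is one with angles $(B',B)$. The next lemma adapts to
corners the splitting of a conic point in \cite{MP}.

\stat{Lemma 2}{Let $a,b,s>0$. Both $(a,b)$ and $(b,a)$ can replace $s$ in each
of the following cases:

{\rm(a)} $s=a+b-1-2k$ and $k<\min\{a,b\}$;

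{\rm(b)} $s=a+b-1-2k$, $b\notin\Z$ and $k\geq\lfloor b\rfloor$;

{\rm(c)} $s=a-b-1-2k$ and $b\notin\Z$.

\noindent In case {\rm(c)} one can arrange that a neighborhood of the new
corner with angle $b$ is a sector of radius arbitrarily close to $1$.}

{\em Proof.} By mirror symmetry it is enough to obtain one of the two orders.
A hemisphere can be glued to any side of length less than $2$. This replaces
the side by the complementary arc and adds $1$ to the angles at both its ends,
and the operation can be repeated. We apply it to the side between the two new
corners. So we may assume that $k=0$ in (a), and that $0<b<1$ in (b) and (c).
The statement about the sector is preserved by this operation.

Let $Q$ be the given polygon and $O$ its corner with angle $s$. In each case we
write a degenerate solution of (\ref{closed}) with the required angles, change
the length of the new side by a small $\delta>0$, and restore (\ref{closed}) by
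a small change of the old lengths, using Lemma 1. We then fill the new broken
line by modifying a triangulation of $Q$. The circles of the old sides move
little, so the result is non-coaxial.

In case (a), replace $O$ by two corners $A,B$ with angles $a,b$, joined by a
side of length $\delta$. For $\delta=0$ equation (\ref{closed}) holds, since
$X(1-a)X(1-b)=X(1-s)$. Choose $\phi$ with
$\max\{0,a-1\}<\phi<\min\{a,s\}$, and a triangulation with an edge $OC$ making
the angle $\phi$ with the side which ends at $O$. Replace $O$ by $A$ in the
triangles between this side and $OC$, replace it by $B$ in the others, and
insert the thin triangle $ABC$. It is positively oriented because its angle at
$A$ tends to $a-\phi\in(0,1)$. The total angles at $A$ and $B$ tend to $a$ and
$b$. As in Lemma 1, all angles are then exact.

In cases (b) and (c), put $q=2k$ and $q=2k+1$, respectively. Prolong the side
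which ends at $O$ by the length $q$, to a corner $B$ with angle $b$. Let it be
followed by a side $BA$, of length $\delta$ if $q$ is even and $1-\delta$ if
$q$ is odd, and by a corner $A$ with angle $a$. For $\delta=0$ equation
(\ref{closed}) holds, because $Y(2)=I$ and $Y(1)X(t)Y(1)=X(-t)$.

The point $A$ is close to $O$, and we replace $O$ by $A$ in the triangulation.
Let $C$ be the vertex of the triangulation preceding $O$ on the boundary. As
$0<b<1$, the point $A$ lies strictly to the left of the circle of the prolonged
side. So the shortest arcs from $A$ to the points of this side between $C$ and
$B$ sweep out an immersed triangle, which we attach along $CA$. Its angle at
$C$ tends to $0$, and its angle at $B$ is $b$.

Let $B'$ be the point of the side at the length $q$ before $B$. Then
$|AB'|=\delta$, and the angle $CB'A$ is $b$ for even $q$ and $1-b$ for odd $q$.
Each half-circle of the side is seen from $A$ at the angle $1$. Therefore the
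total angle at $A$ tends to $s+q+1-b$ for even $q$, and to $s+q+b$ for odd $q$.
In both cases this is $a$.

For odd $q$, the part of the attached triangle over $B'B$ is a digon with
vertices $B',B$, and $A$ lies on its side at the distance $\delta$ from $B'$.
So there is a sector of radius $1-\delta$ at $B$. This proves the lemma.

\stat{Lemma 3}{Let $s=c-t-1-2k>0$, where $t\geq0$. Suppose that polygons with
angles $(B,t')$ exist for some non-integers $t'$ arbitrarily close to $t$. Then
$(B,c)$ and $(c,B)$ can replace $s$.}

{\em Proof.} Given a non-coaxial polygon with an angle $s$, fix $t'$ so close
to $t$ that Lemma 1 allows us to change $s$ to $c-t'-1-2k$. A polygon with
angles $(B,t')$ contains a sector of radius greater than some $r>0$ at its last
corner. By Lemma 2(c) we split the changed corner of the first polygon into
corners with angles $t'$ and $c$, with a sector of radius greater than $1-r$ at
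the former. Remove the sectors of radii $r$ and $1-r$, and glue the two
polygons along the circular arcs which appear. Near the seam the result is
isometric to a part of a digon with angle $t'$, so it is the required polygon.
\medskip

We will also use the following consequence of (\ref{G1}). If $a,b\notin\Z$,
then $G(a,b,t')>0$ exactly when $\cos\pi t'$ lies between the two distinct
numbers $-\cos\pi(a\pm b)$. Hence
\begin{equation}\label{near}
\parbox{.83\textwidth}{\em if $a,b\notin\Z$, $t\geq0$ and
$t\equiv\pm a\pm b-1\pmod 2$, then non-coaxial triangles $(a,b,t')$ exist for
all $t'$ in some open interval with endpoint $t$.}
\end{equation}

\stat{Proposition 1}{Suppose that a block $B$ contracts to a single number
$s$. Then

{\rm(i)} $B$ can replace $s$;

{\rm(ii)} if $s$ is a non-rigid integer, then non-coaxial polygons with angles
$(B,s')$ exist for some non-integers $s'$ arbitrarily close to $s$.}

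{\em Proof.} We use induction on the length of $B$. There is nothing to prove
for length $1$. Let the last contraction be applied to the terms $a,b$ or
$a,b,c$, which come from shorter blocks $B_a,B_b,B_c$. By induction, these
blocks can replace these terms, and we omit this final step in each case below.

\head{Case 1} {\em The last contraction is (R1) or (R2).}

Statement (i) follows from Lemma 2, except when the rule is (R1) and the smaller
term, say $b$, is an integer not exceeding $k$. Then $b$ is not rigid and
$s=a-b-1-2(k-b)$. We apply (ii) to $B_b$, and then Lemma 3.

If $s$ is an integer and $a,b$ are not, then (ii) follows from (\ref{near}).
Otherwise both $a,b$ are integers and the rule is (R1). We may assume that $b$
is not rigid and $b\leq a+s-1$. Indeed, if neither term is rigid we let $b$ be
the smaller one, and if $a$ is rigid the inequality follows from $k<a$. So
$b=a+s-1-2k'$ with $k'\geq0$, and $k'<a$ because $s\leq a+b-1$. Take a
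non-coaxial polygon with angles $(B_b,b')$, where $b'$ is a non-integer close
to $b$, and put $s'=s+b'-b$. By Lemma 2(a) or (b), its corner $b'$ can be split
into $a$ and $s'$.

\head{Case 2} {\em The last contraction is (R3).}

If $a>b+1$, it is a composition of (R2) and (R1), and we are in Case 1.
Otherwise $t=b+1-a\geq0$ and $s=c-t-1-2k$. By (\ref{near}) there are triangles
$(a,b,t')$, so (i) follows from Lemma 3. To obtain (ii), choose $t'$ so that
$s'=c-t'-1-2k$ is not an integer, and split the corner $t'$ into $(c,s')$ by
Lemma 2(c). This proves the proposition.
\medskip

If $\alpha$ contracts to a triangle, we replace the three angles of this
triangle by the corresponding blocks. This proves the first statement of
Theorem 1.

\section{Trees}

Consider a plane tree with $n$ {\em legs}, that is, half-edges attached to one
vertex only, numbered in cyclic order. A {\em flag} is a leg or one of the two
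halves of an edge. We assume that every vertex has at least three flags. We
call this a {\em tree for} $\alpha$ if real numbers $x_h$ are assigned to the
flags $h$ so that the following conditions hold.
\begin{itemize}
\item[(T1)] The $j$-th leg carries $\alpha_j$ or $-\alpha_j$.
\item[(T2)] For the halves $h,h'$ of an edge, either $x_{h'}=-x_h$, or
$x_{h'}=x_h<0$. In the second case the edge is called {\em folded}.
\item[(T3)] Every vertex $v$ is flat or round. It is {\em flat} if
$$e(v):=2+\sum_{h\ \mathrm{at}\ v}(x_h-1)$$
is a non-negative even integer. It is {\em round} if it has three flags, their
numbers are positive, and $G>0$ at these numbers.
\end{itemize}
Conditions (T1) and (T2) are preserved when a positive $x_h$ is replaced by
$-x_h$. Suppose that a vertex has three non-negative numbers with $G=0$. By
(\ref{G2}), some signed sum of them is a positive odd integer. So such a vertex
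{\em can be made flat} by changing signs.

For a flag $h$ at a vertex $v$, let $B_h$ be the block of the angles $\alpha_j$
whose legs are reached from $v$ through $h$. Suppose that a block contains at
most one non-integer $c$, and put $c=1$ if there is none. Let $M$ be the sum of
$m-1$ over its integer terms $m$. We say that a number {\em fits} this block if
it has the form
\begin{equation}\label{fit}
|c+j|,\qquad j\in\{-M,-M+2,\ldots,M\}.
\end{equation}
This relation is transitive: if the block is divided into smaller blocks, each
is replaced by a positive number which fits it, and $s$ fits the resulting
block, then $s$ fits the original one. A tree is {\em regular} if $|x_h|$ fits
$B_h$ whenever $B_h$ contains at most one non-integer. If no $\alpha_j$ is an
integer, or if there is only one vertex, every tree is regular.

\stat{Lemma 4}{{\rm(a)} The set of $\alpha$ which have a tree is closed in
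$\R^n_{>0}$.

{\rm(b)} If $\alpha$ has a tree, then it has a tree with at most one round
vertex. The same is true for regular trees.

{\rm(c)} If $\alpha$ has a tree without round vertices, then $\alpha$ is
resonant.}

{\em Proof.} (a) We have $e(v)>-1$ for all $v$, and
$\sum_ve(v)\leq2+\sum(\alpha_j-1)$ by (T1) and (T2). So all $e(v)$ are bounded
when $\alpha$ is bounded. Proceeding from the legs inward, we see that all
$x_h$ are bounded. There are finitely many plane trees, so we can pass to a
limit along a subsequence. The round vertices where $G$ tends to $0$ can be
made flat.

(b) Take a tree with the least number of round vertices, and among these one
with the least number of folded edges. Suppose that there are two round
vertices. We may assume that the path joining them passes only through flat
vertices. Subtract $t$ from the number on the first flag of this path, and add
$\pm t$ to the numbers on its other flags. The signs are chosen successively so
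as to preserve the equations in (T2) and the values $e(v)$ at the flat
vertices.

Increase $t$ from $0$ until either $G$ vanishes at an end of the path, or the
numbers on a folded edge vanish. This happens no later than the first number
becomes $0$. In the first case we make the vertex flat. Both cases contradict
minimality.

If the tree is regular, each of the three blocks at a round vertex contains a
non-integer. So $B_h$ contains at least two non-integers for every flag $h$ of
the path. The other $|x_h|$ do not change, and regularity is preserved.

(c) Multiply all numbers at some of the vertices by $-1$, so that
$x_{h'}=-x_h$ on every edge. All $e(v)$ remain even, and their sum is congruent
to $\sum\pm(\alpha_j-1)$ modulo $2$.

\stat{Lemma 5}{If $\alpha$ has a regular tree with exactly one round vertex,
then $\alpha$ contracts to a triangle.}

{\em Proof.} We begin with two statements about blocks.

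{\em A. A block consisting of one non-rigid term $c$ and integer angles $m_i$
contracts to every positive number $s=\pm c+j$, with $j$ as in (\ref{fit}) and
$M=\sum(m_i-1)$.}

If $c$ is an integer we may take the plus sign, since $-c+j=c+(j-2c)$. For a
single integer angle the statement is then (R1) or (R2). In general, let $m$ be
an integer angle at an end of the block. Write $j=j'+j''$, where $j''$ is in
the range (\ref{fit}) for $m$, and $j'$ in the range for the rest. By
induction we contract the rest to $|\pm c+j'|$, and then merge it with $m$. If
this intermediate number is $0$, then $j'=-c\leq-1$ and $j''=s\geq1$, and we
use $j'+2$ and $j''-2$ instead.

{\em B. Let $p\geq2$, and let each of $x_1,\ldots,x_p$ be positive or
non-integer. A block of non-rigid terms $(|x_1|,\ldots,|x_p|)$ contracts to
every positive number of the form $1+\sum(x_i-1)-2k$.}

For $p=2$ this is (R1) or (R2). Let $p\geq3$. If $1+\sum(x_i-1)$ is positive
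for a proper sub-block of length at least $2$, we contract this sub-block and
use induction. Such a sub-block exists when $p\geq4$: it is $(x_1,x_2)$ or its
complement. If there is none for $p=3$, then $(x_1,x_2,x_3)=(a,-b,c)$, where
$b\notin\Z$ and $1<a,c\leq b+1$. If $a,c\notin\Z$ we apply (R3). If, say, $a$
is an integer, we contract $(a,b)$ to $b+1-a$ by (R1), and then apply (R2).

Now shrink to a point every unfolded edge joining two flat vertices. The values
$e(v)$ add, so the new vertices are flat. Take the round vertex as the root.
At every other vertex, the flag directed toward the root carries a negative
number. For the flags $h$ directed away from the root we prove by induction:
{\em if $B_h$ contains a non-integer, it contracts to $|x_h|$; if it contains
at least two, it contracts to every positive number $|x_h|-2k$.} Applied to the
flags of the root, this proves the lemma.

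If $B_h$ contains one non-integer, we use regularity and A. Otherwise $h$ leads
to a flat vertex, and the number $s$ which we need has the form
$1+\sum(x_i-1)-2k$, where $x_i$ are the numbers on the other flags of this
vertex. By regularity, at the cost of increasing $k$, a summand $x_i-1$ whose
block consists of integers can be replaced by the sum of $m-1$ over this block.
At the same cost, any remaining negative integer $x_i$ can be replaced by
$|x_i|$. Thus
$$s=1+\sum_{i=1}^p(x_i-1)+M-2k,$$
where $x_1,\ldots,x_p$ correspond to the blocks containing non-integers, and
$M$ is the sum of $m-1$ over the remaining angles. By induction, these $p$
blocks contract to $|x_i|$.

If $p\geq2$, attach each run of remaining integers to a neighboring $|x_i|$.
By A we obtain terms $|x_i+M_i|$ with $\sum M_i=M$, and then apply B. If $p=1$
and $k\leq M$, we apply A. If $p=1$ and $k>M$, then $x_1>0$, and its block
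contains at least two non-integers. We contract it to $x_1-2(k-M)=s+M$, and
then apply A. This proves the lemma.

\section{Degeneration of polygons}

The following lemma applies a rescaling similar to that in \cite[Section 4]{EG} to
arbitrary sequences of polygons. The alternative between spherical and flat
limits is a form of the bubbling analysis of \cite{BM,BT,MP2}. We derive it
directly from (\ref{ode}).

\stat{Lemma 6}{Assume that the angles of every $n'$-gon with $3\leq n'<n$ have
a regular tree. Let $Q_\nu$ be $n$-gons with angles
$\alpha^\nu\to\alpha\in\R^n_{>0}$. Then either the side lengths of a
subsequence converge to those of an $n$-gon with angles $\alpha$, or $\alpha$
has a tree. If $\alpha^\nu=\alpha$ for all $\nu$, this tree can be taken
regular.}

{\em Proof.} We work with the doubles, whose areas are bounded by the
Gauss--Bonnet formula, and pass to subsequences without mention.

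\head{Step 1} {\em A bound for $V$.} Let $\infty$ not be a corner, and let $d$
be the Euclidean distance from a point $z$ to the corners. We claim that
\begin{equation}\label{bound}
|V_\nu(z)|\leq C/d^2,
\end{equation}
where $C$ depends only on $n$ and an upper bound for the angles. Omitting
$\nu$, and denoting by $dA$ the plane measure, we have
\begin{equation}\label{uz}
u_z=\frac12\sum_j\frac{\alpha_j-1}{z-z_j}
-\frac1{4\pi}\int\frac{\rho^2(\zeta)}{z-\zeta}\,dA(\zeta).
\end{equation}
The disk $D$ of radius $d/2$ about $z$ contains a disk of radius comparable
with $d$ whose area in the metric $\rho$ is at most $1$. Dufresnoy's theorem
\cite[Ch.~6]{H} says that a meromorphic function in a disk of radius $r$, whose
image has spherical area at most $1$, has spherical derivative at most $C/r$ at
the center. So $\rho\leq C/d$ on a smaller concentric disk. On still smaller
disks, (\ref{uz}) gives $|u_z|\leq C/d$, and then the interior estimates for
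$\Delta u=-e^{2u}$ give $|u_{zz}|\leq C/d^2$.

Thus (\ref{bound}) holds on a disk in $D$ of radius comparable with $d$. Now
$V\prod(z-z_j)^2$ is a polynomial of degree at most $2n-4$, and the modulus of
$\prod(z-z_j)^2$ varies on $D$ by a bounded factor. So the estimate extends
to $D$.

\head{Step 2} {\em Vertices.} The configurations of corners converge in the
compactified moduli space of $n$ points on a circle, see for example \cite{D}.
This means that there is a plane tree with $n$ legs, with at least three flags
at each vertex, which has the following properties. For each vertex $v$ one can
normalize the upper half-planes so that all corners have finite limits, and two
corners have the same limit $b_h$ exactly when they are reached from $v$
through the same flag $h$. For each edge one can change the normalizations at
its two ends by convergent automorphisms so that the coordinates are related by
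$zz'=-r_\nu\to0$, and the edge corresponds to $z=0$ and $z'=0$.

Fix $v$. By (\ref{bound}), $V_\nu$ tends to a rational function $V$ with at
most double poles at the points $b_h$. Apply the singular value decomposition
to the matrix of initial data of $y_1,y_2$ at a fixed point. After a rotation
of the sphere we obtain
$$y_1=\delta_\nu^{-1/2}w_\nu,\qquad y_2=\delta_\nu^{1/2}\tilde w_\nu,
\qquad 0<\delta_\nu\leq1,$$
where $w_\nu,\tilde w_\nu$ converge to solutions $w,\tilde w$ of $w''=Vw$ with
Wronskian $1$. Put $F=\tilde w/w$, and let $\delta_\nu\to\delta$. Recall that
a solution whose modulus is single-valued near a regular singular point $b$
equals $(z-b)^\mu$ times a non-vanishing holomorphic function, with real $\mu$.

If $\delta>0$, then $\rho_\nu$ converges to a symmetric metric of curvature
$1$, and the limit monodromy is unitary. After a unitary change of basis, the
limits of $y_1,y_2$ have the above form at $b_h$, with distinct exponents whose
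sum is $1$. So the limit metric behaves like $|z-b_h|^{x_h-1}$ with $x_h>0$,
and it is the double of a polygon with angles $x_h$. We call such a vertex
{\em spherical}.

If $\delta=0$, then $\rho_\nu/(2\delta_\nu)\to|w|^{-2}=|F'|$, so $|w|$ is
single-valued. Therefore $F$ is a Schwarz--Christoffel integral,
\begin{equation}\label{sc}
F'(z)=\frac{\prod_h(z-b_h)^{x_h-1}}{P(z)^2},
\end{equation}
with real $x_h$ and a polynomial $P$. As $F$ is locally univalent at $\infty$,
we have $\sum(x_h-1)-2\deg P\in\{-2,0\}$. So the vertex is flat.

In both cases $(z-b_h)^2V(z)\to(x_h^2-1)/4$ as $z\to b_h$. This gives (T1).

\head{Step 3} {\em Edges.} Consider an edge with halves $h,h'$, and the annulus
$r_\nu/\epsilon\leq|z|\leq\epsilon$. For small $\epsilon$ and large $\nu$ it
contains no corners. The function $z^2V_\nu(z)$ does not change when we pass to
$z'$, and its mean over $|z|=e^t$ is independent of $t$. Hence
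$x_h^2=x_{h'}^2$.

The mean of $\log(|z|\rho_\nu)$ over the same circle is a concave function of
$t$, since $\log\rho_\nu$ is superharmonic. When $\nu\to\infty$ and then
$\epsilon\to0$, its derivatives at the outer and inner boundary tend to $x_h$
and $-x_{h'}$. So $x_h+x_{h'}\leq0$, and (T2) follows.

\head{Step 4} {\em The alternative.} Suppose that the tree consists of one
spherical vertex. Rotate the sphere so that $f_\nu$ vanishes at the corner
$z_j$. Then, with $\nu$ omitted,
$$y_1=(z-z_j)^{(1-\alpha_j)/2}g_1,\qquad y_2=(z-z_j)^{(1+\alpha_j)/2}g_2,$$
where $g_1,g_2$ are holomorphic in a fixed disk. They converge there by the
maximum principle, and $\alpha_jg_1(z_j)g_2(z_j)=1$. So
$\rho\leq C|z-z_j|^{\alpha_j-1}$ near the corner, uniformly in $\nu$, and the
side lengths converge.

In all other cases, every spherical vertex has fewer than $n$ flags. We replace
it by a regular tree for its angles, which exists by assumption. This can only
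change some positive numbers on its flags to their negatives, so we obtain a
tree for $\alpha$.

\head{Step 5} {\em Regularity.} Let $\alpha^\nu=\alpha$. By transitivity of
fitting, it is enough to verify regularity before the substitution. We use
induction on the length of $B_h$. Let $B_h$ contain at most one non-integer,
and let $h$ lead to a vertex with flags $h',h_1,\ldots,h_p$, where $h'$ is the
other half of the edge. Consider the function $F$ of this vertex, and place
$b_{h'}$ at $\infty$.

If $B_{h_i}$ consists of integers, then $f_\nu$ has trivial monodromy along a
small circle about $b_{h_i}$, and so does $F$. Thus $F$ is meromorphic at
$b_{h_i}$, with local degree $|x_{h_i}|$. Let $M'$ be the sum of $|x_{h_i}|-1$
over these $i$. If all $i$ are of this kind, then $F$ is rational. By the
Riemann--Hurwitz formula, $|x_{h'}|-1$ is at most $M'$ and has the same parity.

Otherwise exactly one $c'=|x_{h_i}|$ is a non-integer, by induction, and we
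place $b_{h_i}$ at $0$. A linear-fractional transform of $F$ equals
$z^{c'}P_1/P_2$, where $P_1,P_2$ are coprime polynomials which do not vanish at
$0$. Its critical points other than $0,\infty$ are the zeros of
$c'P_1P_2+z(P_1'P_2-P_1P_2')$. Hence $\deg P_1+\deg P_2=M'$, while
$|x_{h'}|=|c'+\deg P_1-\deg P_2|$.

In both cases $|x_h|=|x_{h'}|$ fits $(|x_{h_1}|,\ldots,|x_{h_p}|)$, and
therefore it fits $B_h$. This proves the lemma.

\section{Existence of a tree}

The following necessary condition holds for resonant angles as well.

\stat{Proposition 2}{The angles of every spherical $n$-gon, $n\geq3$, have a
regular tree.}

{\em Proof.} For a coaxial polygon we may assume that the sides are mapped to
straight lines through $0$. Then $|f'|$ is single-valued on the double, so $f$
has the form (\ref{sc}) with $x_h=\pm\alpha_j$. This gives a tree with one flat
vertex. A non-coaxial triangle gives a tree with one round vertex. So let
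$n\geq4$. By induction we can use Lemma 6.

Suppose that some $\alpha_j$ is an integer. Then
$X(1-\alpha_j)Y(t)=Y(\pm t)X(1-\alpha_j)$, so (\ref{closed}) is preserved when
we increase $L_j$ and change $L_{j-1}$ accordingly. By Lemma 1, the supremum of
$L_j$ over the polygons with angles $\alpha$ is not attained. Lemma 6, applied
to a maximizing sequence, gives a regular tree.

If no angle is an integer, all trees are regular. So it remains to prove that
the set $E$ of those $\alpha$ which are angles of $n$-gons and have no tree is
empty. Polygons with angles in $E$ are non-coaxial. By Lemmas 1 and 4(a), the
set $E$ is open. By Lemma 6, it is relatively closed in the set of sequences
without a tree.

Suppose that $E\neq\emptyset$. Choose $\alpha\in E$ such that
$1,\alpha_1,\ldots,\alpha_n$ are linearly independent over $\Q$, and number the
corners so that $\dist(\alpha_j,\Z)$ is smallest for $j=1$. By Lemma 6 there is
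a polygon with angles $\alpha$ for which $L_1$ is maximal.

\head{Step 1} {\em The poles of the extremal polygon.} We regard
$N_2,\ldots,N_n$ as a chain on the sphere with links of fixed lengths; compare
the study of spherical linkages in \cite{KM}. By (\ref{poles}) and the choice
of $\alpha$, we have $N_2\neq\pm N_n$.

The distance between the ends of the chain has a local extremum at our
configuration. For otherwise it takes all nearby values on nearby chains. Then
we can increase $L_1$ by rotating $N_2$ slightly about $N_1$, and join the new
$N_2$ to $N_n$ by a nearby chain. Consecutive great circles cross, so the new
poles define a nearby solution of (\ref{closed}) with the same angles. By
Lemma 1 this contradicts maximality.

From now on we allow ourselves to replace any $N_j$ by $-N_j$. Doing this with
$N_n$ if necessary, we may assume that the extremum is a maximum. For $2<j<n$
we can rotate the part of the chain after $N_j$ about $N_j$. This shows that
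$N_j$ lies on the great circle through $N_2$ and $N_n$. By the choice of
$\alpha$, no two points of the chain are then equal or antipodal. By the law of
cosines, maximality implies that the angle at $N_j$ between the shortest arcs
to $N_2$ and $N_n$ is straight. So after a change of signs all points of the
chain lie on the shortest arc from $N_2$ to $N_n$.

They lie on it in their natural order. Indeed, suppose that $N_{j+1}$ is
between $N_2$ and $N_j$. A small rotation about $N_j$ increases the distance
from $N_2$ to $N_{j+1}$. A second rotation, about $N_{j+1}$, restores the
straight angle at this point, and the distance between the ends has increased.

Put $t_j=\dist(N_{j-1},N_j)$ for $3\leq j\leq n$, so that
$\dist(N_2,N_n)=t_3+\cdots+t_n$. Choose the sign of $N_1$ so that
$t_1:=\dist(N_n,N_1)=\dist(\alpha_1,\Z)$, and put $t_2=1-\dist(N_1,N_2)$. By
(\ref{poles}),
\begin{equation}\label{chamber}
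\alpha_j=1+m_j+\sigma_jt_j,\qquad \sigma_j=\pm1,\quad m_j\in\Z,
\quad \sum m_j\ \mbox{odd}.
\end{equation}
The sum is odd because each change of sign of a pole affects two links, and the
definition of $t_2$ introduces one more change. The triangle inequality for
$N_n,N_1,N_2$ gives $|t_2+\cdots+t_n-1|\leq t_1$, and equality is excluded by
the choice of $\alpha$. As $t_1=\min t_j$, we obtain
$$1<\sum t_j<1+2\min t_j.$$

Let $\Omega$ be the set of all sequences (\ref{chamber}), with the same $m_j$
and $\sigma_j$, for which
$$t_j>0,\qquad 1\leq\sum t_j<1+2\min t_j.$$
This set is convex and contains $\alpha$. On $\Omega$, every non-empty sum of
the $t_j$ which omits at least two indices lies in $(0,1)$. In particular
$\Omega\subset\R^n_{>0}$.

\head{Step 2} {\em No point of $\Omega$ has a tree.} Suppose that
$\alpha'\in\Omega$ has one. By Lemma 4(b), we may assume that it has at most
one round vertex. If there is a round vertex, we take it as the root.

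If there is none, we first make all vertices trivalent. A flat vertex with more
than three flags can be split into two flat vertices joined by an unfolded
edge: choose the numbers on this edge so that $e=0$ at one of its ends. Next,
orient each edge which has a positive flag toward the vertex of this flag. Take
as the root a vertex with no outgoing edges, and replace its numbers by their
absolute values. This preserves (T1) and (T2).

In either case the root has three numbers $s_i\geq0$ with
$G(s_1,s_2,s_3)\geq0$, and the other vertices are flat. We keep the signs on
the legs, the equations in (T2), and the values $e(v)$ at the vertices other
than the root. Proceeding from the legs toward the root, we express all $x_h$
as affine functions on $\Omega$. If the edge or leg of $h$ separates a set $J$
of legs from the root, then
\begin{equation}\label{affine}
x_h\equiv1+\sum_{j\in J}m_j+\sum_{j\in J}\pm t_j\pmod 2.
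\end{equation}
For nested sets $J$, the signs agree up to a common factor.

Let $\xi_i$ be the last sum in (\ref{affine}) for $s_i$. As $\sum m_j$ is odd,
(\ref{G2}) gives
$$G(s_1,s_2,s_3)=-4\prod_{\pm,\pm}\cos\frac\pi2(\xi_1\pm\xi_2\pm\xi_3).$$
Each $\xi_1\pm\xi_2\pm\xi_3$ is a signed sum of all $t_j$. If its signs are not
all equal, its absolute value is at most $\sum t_j-2\min t_j<1$, and the cosine
is positive. Since $G\geq0$ at $\alpha'$, one of the four sums must be
$\pm\sum t_j$. Consequently $G>0$ at $\alpha$, where $1<\sum t_j<3$.

Moreover, the signs within each $\xi_i$ are equal, so they are equal in every
sum (\ref{affine}). Each $J$ omits at least two indices. Thus no $x_h$ takes an
integer value on $\Omega$, and none of them changes sign. So the inequalities
in (T2) and (T3) hold at $\alpha$. We have obtained a tree for $\alpha$, which
contradicts $\alpha\in E$.

\head{Step 3} As $\Omega$ is connected and meets $E$, Step 2 implies that
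$\Omega\subset E$. So there is a non-coaxial polygon whose angles have the form
(\ref{chamber}) with $\sum t_j=1$. By (\ref{poles}), its poles, taken with
suitable signs, form a chain with links $t_1,\ldots,t_n$ from $N_n$ to $-N_n$.
A path of length $1$ between antipodal points lies on a great circle. So the
polygon is coaxial. This contradiction proves Proposition 2.
\medskip

Now let $\alpha$ be the non-resonant angles of a polygon. By Proposition 2 and
Lemma 4(b),(c), there is a regular tree for $\alpha$ with exactly one round
vertex. By Lemma 5, $\alpha$ contracts to a triangle, and Theorem 1 is proved.

\section{Polygons with large angles}

In this section we prove Theorem 2. Necessity of (\ref{mp}) is proved in
\cite{MP}, so we have to show that $\alpha$ contracts to a triangle.

Put $\beta_j=\alpha_j-1$. For a group $J$ of real numbers, regarded as a
vector, let $d_e$ and $d_o$ be its $\ell^1$-distances to the integer points with
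even and odd sums, and let $I(J)=[1-d_o,d_e]$. If $\eta_j$ are the distances of
these numbers to $\Z$, then the length of $I(J)$ is $2(\sum\eta_j-\max\eta_j)$.
For one number $\beta$ this interval is the point $\dist(\beta,2\Z)$. For two
numbers $\beta,\beta'$ its endpoints are $I(\beta+\beta')$ and
$I(\beta-\beta')$.

Divide the $\beta_j$ into two groups $J,J'$. Then (\ref{mp}) means that $I(J)$
and $I(J')$ intersect. They have no common endpoint, since $\alpha$ is not
resonant. If $J=(\beta,\beta')$, then replacing $J$ by $\beta\pm\beta'$
preserves non-resonance, and it preserves (\ref{mp}) exactly when the
corresponding endpoint of $I(J)$ lies in $I(J')$.

Suppose that there are at least four numbers. Let $J$ consist of the one
closest to $\Z$ and its neighbor. Then $I(J)$ is not longer than $I(J')$, so
one of its endpoints lies in $I(J')$. Repeating this, we divide the sequence
into three blocks, with signed sums $\xi_1,\xi_2,\xi_3$ of the $\beta_j$ which
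satisfy the strict closure condition. By (\ref{G1}), this means that
$G(1+\xi_1,1+\xi_2,1+\xi_3)>0$.

Call a block {\em bad} if it consists of two terms taken with opposite signs.
Choose the blocks and signs with the least number of bad blocks, and suppose
that the first block $(\beta_1,\beta_2)$ is bad. As $n\geq5$, we may assume by
symmetry that the third block has at least two terms. The four numbers
$\beta_1,\beta_2,\xi_2,\xi_3$ satisfy the closure condition, so
$I(\xi_3,\beta_1)$ meets $I(\beta_2,\xi_2)$. If an endpoint of the former lies
in the latter, we move $\beta_1$ to the third block. Otherwise both endpoints
of the latter lie in the former. Then we can move $\beta_2$ to the second block
with either sign, and we choose the sign of its new neighbor. In both cases the
number of bad blocks decreases. So there are no bad blocks.

It remains to contract a block which is not bad, with signed sum $\xi$, to a
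number congruent to $1\pm\xi$ modulo $2$. This is trivial for one term. If two
neighbors have the same sign, we start by applying (R1) to them. Otherwise
there are three consecutive angles $a,b,c$ with alternating signs. If $b>a+1$,
we apply (R2) to $a,b$. If $b\leq a+1$, then $a-b+c-2>0$ because $c>3$, and we
apply (R3).

At each step we choose $k$ so that the result $s$ lies in $(0,2]$. For a
neighboring angle $c$, both $c+s-1$ and $c-s-1$ are then positive. So $c$ can
be merged with $s$ with the required sign; if $s$ is an integer, (R1) serves
for both signs. In this way we exhaust the block. Theorem 2 now follows from
Theorem 1.

\section{Examples}

\noindent
Example 1. For an integer $m\geq1$, consider
$$\alpha=(m+0.2,\ m+0.1,\ m-0.1,\ m+0.1).$$
This sequence is not resonant, and the minimum of the left-hand side of
(\ref{mp}) is $1.1$. So there is a metric on the sphere with these angles. Only
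(R1) leads to triples, and the resulting values of $G$ are
$G(1+\xi_1,1+\xi_2,1+\xi_3)$, where the $|\xi_i|$ are $0.3,0.1,0.1$ or
$0.2,0.1,0$. These values are negative, so there is no quadrilateral with
angles $\alpha$. If we exchange the last two angles, we can obtain
$0.2,0.2,0.1$, and a quadrilateral exists.

Take $m=1$ and insert $n-4$ angles sufficiently close to $1$. The sequence
remains non-resonant and satisfies (\ref{mp}) strictly, and the condition of
the Corollary still fails. So for every $n\geq4$ there is an open set of angles
which occur for metrics on the sphere but not for polygons.
\medskip

\noindent
Example 2. A hexagon with angles $(4.2,\,4.8,\,4.2,\,4.8,\,4.2,\,4.8)$ exists.
Indeed, (R3) and (R2) give
$$(1.6,\ 4.8,\ 4.2,\ 4.8)\quad\mbox{and then}\quad(2.2,\ 4.2,\ 4.8),$$
and $G\approx0.095$ for this triple. Rule (R2) does not apply to the original
sequence, while (R1) gives sequences which violate (\ref{mp}). So (R3) cannot
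be omitted from Theorem 1.
\medskip

\noindent
Example 3. Let $n$ be odd and let all angles be odd multiples of $1/2$. Then a
polygon exists if and only if $2+\sum(\alpha_j-1)>0$. Indeed, for $n\geq5$ this
inequality implies that some angle is at least $3/2$. We merge it with the next
two angles by (R1) with $k=0$, which preserves all our assumptions, and finally
arrive at a triple with $G=1$. For $n=4$ such angles are resonant, and the
corresponding statement is false \cite{EG2}.

\begin{thebibliography}{99}
\bibitem{BT} D. Bartolucci and G. Tarantello, Liouville type equations with
singular data and their applications to periodic multivortices for the
electroweak theory, Comm. Math. Phys. 229 (2002).
\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for
solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential
Equations 16 (1991).
\bibitem{D} S. Devadoss, Tessellations of moduli spaces and the mosaic operad,
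Contemp. Math. 239 (1999).
\bibitem{E1} A. Eremenko, Metrics of positive curvature with conic
singularities on the sphere, Proc. Amer. Math. Soc. 132 (2004).
\bibitem{E2} A. Eremenko, Co-axial monodromy, Ann. Sc. Norm. Super. Pisa 20
(2020).
\bibitem{E3} A. Eremenko, Metrics of constant positive curvature with conic
singularities. A survey, arXiv:2103.13364.
\bibitem{EG} A. Eremenko and A. Gabrielov, On metrics of curvature $1$ with
four conic singularities on tori and on the sphere, Illinois J. Math. 59
(2015).
\bibitem{EG2} A. Eremenko and A. Gabrielov, Spherical rectangles, Arnold Math.
J. 2 (2016).
\bibitem{EGSV} A. Eremenko, A. Gabrielov, M. Shapiro and A. Vainshtein,
Rational functions and real Schubert calculus, Proc. Amer. Math. Soc. 134
(2006).
\bibitem{EGT1} A. Eremenko, A. Gabrielov and V. Tarasov, Metrics with conic
singularities and spherical polygons, Illinois J. Math. 58 (2014).
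\bibitem{EGT2} A. Eremenko, A. Gabrielov and V. Tarasov, Metrics with four
conic singularities and spherical quadrilaterals, Conform. Geom. Dyn. 20
(2016).
\bibitem{EGT3} A. Eremenko, A. Gabrielov and V. Tarasov, Spherical
quadrilaterals with three non-integer angles, J. Math. Phys. Anal. Geom. 12
(2016).
\bibitem{ET} A. Eremenko and V. Tarasov, Fuchsian equations with three
non-apparent singularities, SIGMA 14 (2018).
\bibitem{G} A. Gabrielov, Classification of generic spherical quadrilaterals,
Arnold Math. J. 9 (2023).
\bibitem{H} W. K. Hayman, Meromorphic functions, Clarendon Press, Oxford, 1964.
\bibitem{KM} M. Kapovich and J. Millson, On the moduli space of a spherical
polygonal linkage, Canad. Math. Bull. 42 (1999).
\bibitem{Klein} F. Klein, Vorlesungen \"uber die hypergeometrische Funktion,
Springer, Berlin, 1933.
\bibitem{LT} F. Luo and G. Tian, Liouville equation and spherical convex
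polytopes, Proc. Amer. Math. Soc. 116 (1992).
\bibitem{MP} G. Mondello and D. Panov, Spherical metrics with conical
singularities on a 2-sphere: angle constraints, Int. Math. Res. Not. (2016).
\bibitem{MP2} G. Mondello and D. Panov, Spherical surfaces with conical points:
systole inequality and moduli spaces with many connected components, Geom.
Funct. Anal. 29 (2019).
\end{thebibliography}
\end{document}
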